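# Signed structure constants are GapP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Robichaux proved that the structure constants of many bases in algebraic combinatorics lie in GapP when the input is unary. We determine which of their integer-valued families are complete for this class. Every GapP function can be written as a single structure constant, with no scaling or post-processing, in each of five bases: Demazure atoms, key polynomials, Lascoux polynomials, quasisymmetric Schur functions and dual immaculate functions. The same holds for symmetric group characters, inverse Kostka numbers, and exactly 16 of their 25 families of plethysm coefficients. Hence none of these families has an unsigned rule for its absolute value unless the polynomial hierarchy collapses. We also extend the GapP upper bound for structure constants to binary input.

## 1. Introduction

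For a basis $\{\xi_\gamma\}$, write $[\xi_\gamma]f$ for the coefficient of $\xi_\gamma$ in $f$. Its *structure constants* are the function $(\alpha,\beta,\gamma)\mapsto[\xi_\gamma]\,\xi_\alpha\xi_\beta$. Indices are lists of integers, written in unary unless stated otherwise. The number of variables is part of the input.

Recall that $\mathsf{GapP}=\#\mathsf P-\#\mathsf P$. We call $F\in\mathsf{GapP}$ **GapP-complete** if for every $f\in\mathsf{GapP}$ there is a polynomial-time map $R$ with
$$f(w)=F(R(w))\quad\text{for all }w.$$
This is completeness under many-one (parsimonious) reductions. It is much stronger than completeness under Turing reductions, which the permanent of a 0/1 matrix already has. Turing completeness therefore says nothing about whether signs are needed.

### Previous results

Pak and Robichaux [PR, Theorems 1.3 and 1.4] proved that seven bases have structure constants in GapP: dual immaculate, quasisymmetric Schur, Demazure atom, key, Schubert, Lascoux and Grothendieck. They proved the same for the plethysm coefficients $[s_\lambda]f_\mu[g_\nu]$ with $f,g\in\{s,m,p,e,h\}$ [PR, Theorem 1.5]. The strongest related results I know are these.

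* **Schubert coefficients.** Their vanishing is in $\mathsf{coRP}$ [PR2]. Hodges and Yin [HY] proved that they are $\#\mathsf P$-hard under metric reductions and lie in both $\#\mathsf P/\mathrm{poly}$ and $\#\mathsf P^{\mathsf{NP}}$. Panova proved $\#\mathsf P$-hardness under Turing reductions for unary Littlewood–Richardson coefficients; see [HY, §1.2].
* **Schur plethysm coefficients.** These are $\#\mathsf P$-hard [FI] and lie in $\#\mathsf{BQP}$ [CHPPW].
* **Characters of $S_n$.** Ikenmeyer, Pak and Panova [IPP] proved that vanishing is $\mathsf{C_=P}$-complete and nonnegativity is $\mathsf{PP}$-complete. They obtained GapP-completeness under Turing reductions and conjectured the many-one version.
* **Binary input.** An extension to binary input is asserted without proof in [PR, §9.5]. For Schubert coefficients, signed polytope formulas appear in [PS]. See also [Al] on stretched Schubert and key coefficients.

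I know of no earlier many-one completeness result for the families in Theorems 1 and 2.

### New results

**Theorem 1.** *The structure constants of each of the following bases are GapP-complete: Demazure atoms, key polynomials, Lascoux polynomials, quasisymmetric Schur functions, and dual immaculate functions.*

**Theorem 2.** *The characters $\chi^\lambda(\mu)=[s_\lambda]p_\mu$ and the inverse Kostka numbers $[s_\lambda]m_\mu$ are GapP-complete. For $f,g\in\{s,m,p,e,h\}$, the coefficients $[s_\lambda]f_\mu[g_\nu]$ are GapP-complete if and only if at least one of $f,g$ is $m$ or $p$.*

**Theorem 3.** *The structure constants of all seven bases above remain in GapP when the parts of the indices are written in binary. Here Schubert and Grothendieck polynomials are indexed by Lehmer codes, as in [PR].*

Thus the families in Theorem 1 are complete in both encodings. So are the characters, since formula (5.1) below is a GapP formula for binary input too. The posets used in [PR] have exponential height for binary input, so Theorem 3 needs a different method.

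The list of complete families is exhaustive in the following sense.

**Corollary 4.** *Suppose $\mathsf P\ne\mathsf{PP}$. A family from [PR, Theorems 1.1, 1.3, 1.4, 1.5] is GapP-complete if and only if it is listed as such in Theorem 1 or 2. The hypothesis is needed only to exclude Grothendieck polynomials.*

**Corollary 5.** *Let $F$ be any of the complete families above.*

1. *Deciding $F=0$ is $\mathsf{C_=P}$-complete, deciding $F>0$ is $\mathsf{PP}$-complete, and deciding whether $F$ is odd is $\oplus\mathsf P$-complete.*
2. *If a function in $\#\mathsf P$ has the same zeros as $F$, then $\mathsf{PH}=\Sigma_2^p$. If a function in $\#\mathsf P/\mathrm{poly}$ or $\#\mathsf P^{\mathsf{NP}}$ does, then $\mathsf{PH}=\Sigma_3^p$. This applies in particular to $|F|$ and $F^2$.*
3. *Approximating $|F|$ within a factor of $2$ is $\#\mathsf P$-hard under Turing reductions.*

By part 2, the upper bounds of [HY] do not extend to any basis in Theorem 1, even after taking absolute values, unless $\mathsf{PH}$ collapses.

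We do not decide whether Schubert or Schur plethysm coefficients are in $\#\mathsf P$. We also do not treat the rational-valued deformations of [PR, Theorem 1.2].

For Theorems 1 and 2, membership in GapP is given by [PR]. Sections 2–5 prove hardness. Section 6 proves Theorem 3, and Section 7 proves the corollaries.

## 2. A complete problem

**Lemma 2.1.** *Let $f\in\mathsf{GapP}$. From $w$ one can compute in polynomial time, with all numbers in unary, a product*
$$Q=\prod_{r=1}^m\big(u_{i_r}^{\omega_r}+\varepsilon_r u_{j_r}^{\omega_r}\big)$$
*and a vector $k$ with $|k|=\deg Q$ and $f(w)=[u^k]Q$. Here $i_r\neq j_r$, each $\omega_r$ is a power of $2$, $\varepsilon_1=-1$, and $\varepsilon_r=1$ for $r>1$.*

*Proof.* Write $f$ as a difference of two $\#\mathsf P$ functions, and let a bit $y_1$ select between their verifiers. This gives a circuit $C$ of NAND gates with
$$f(w)=\sum_{y:\,C(y)=1}(-1)^{y_1}.$$

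For a gate with inputs $y,y'$ and output $y''$, take a new bit $z$ and impose $y+y'+2y''+z=3$. Given $y,y'$, this equation has exactly one solution in bits, and in that solution $y''=\mathrm{NAND}(y,y')$. Also require the output of $C$ to be $1$.

We obtain a system $Ay=b$ with nonnegative integer coefficients, whose 0/1 solutions correspond bijectively to the accepted inputs. If $A_1,\dots,A_q$ are the columns of $A$, then
$$f(w)=[u^b]\prod_{j=1}^q(1+\varepsilon_ju^{A_j}).$$

Let $d$ be the least power of $2$ that is at least $|b|$ and every $|A_j|$. Homogenize each factor to degree $d$ with a new variable $u_0$, and multiply the target monomial by $u_0^{qd-|b|}$. Each factor now has the form $u_0^d+\varepsilon v_1\cdots v_d$, where the $v_i$ are variables, possibly repeated. Replace it using a new variable $t$ and the identity
$$u_0^d+\varepsilon v_1\cdots v_d=[t^d]\,(u_0^d+\varepsilon t^d)\prod_{i=1}^d(t+v_i).\qquad\square$$

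For a loopless multigraph $G$ on $\{1,\dots,V\}$ with edges $i_r<j_r$ $(1\le r\le m)$, the graph polynomial of Alon and Tarsi [AT] is
$$P_G=\prod_{r=1}^m(u_{i_r}-u_{j_r}).$$
Its coefficients are signed counts of orientations with given indegrees, and are known to be $\#\mathsf P$-hard; see [Dv]. Unsigned orientation counts, taken modulo a power of $2$, are the intermediate problem in [HY]. We need an exact statement.

**Proposition 2.2.** *The function $(G,k)\mapsto[u^k]P_G$ is GapP-complete.*

*Proof.* Membership is clear. For hardness, apply the following identities recursively to the factors of $Q$, with a new variable $t$ each time:
$$x^d+y^d=[t^d]\,(x^d-t^d)(t^d-y^d),\qquad x^{2d}-y^{2d}=(x^d-y^d)(x^d+y^d).$$
They turn $x^d\pm y^d$ into a coefficient of a product of at most $2\cdot3^{\log_2d}\le 2d^2$ differences of variables. Hence $f(w)=\pm[u^k]P_G$ with a known sign.

Add an isolated edge to $G$. Giving its endpoints the exponents $(1,0)$ preserves the coefficient, while $(0,1)$ negates it. This corrects the sign. $\square$

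**Conventions.** Write $d_v$ for the degree of $v$. We may assume that $d_v\geq1$, $0\le k_v\le d_v$ and $|k|=m$. Indeed, isolated vertices with $k_v=0$ can be deleted. In every other excluded case the coefficient is zero, and we use a triangle with $k=(1,1,1)$ instead.

By the isolated-edge argument, it suffices for a reduction to produce $\varepsilon(G)[u^k]P_G$, where $\varepsilon(G)=\pm1$ is computable in polynomial time and does not depend on $k$.

## 3. Keys, atoms, Lascoux polynomials and quasisymmetric Schur functions

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_if=(f-s_if)/(x_i-x_{i+1})$. Fix $\theta\in\{0,1\}$ and put $T_if=\partial_i(x_if)-\theta f$. Equivalently,
$$T_i=\frac1{1-y}\,s_i-\Big(\frac y{1-y}+\theta\Big),\qquad y=\frac{x_i}{x_{i+1}}.\tag{3.1}$$

For $a\in\mathbb N^n$, set $B_a=x^a$ if $a$ is weakly decreasing, and $B_a=T_iB_{s_ia}$ whenever $a_i<a_{i+1}$. For $\theta=0$ these are the key polynomials $\kappa_a$. For $\theta=1$ they are the Demazure atoms $A_a$ [LS, Mas].

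Both bases are unitriangular for dominance order [PR, §6.5]:
$$x^{-a}B_a\ \text{ is a polynomial in }\ \tfrac{x_1}{x_2},\dots,\tfrac{x_{n-1}}{x_n}\ \text{ with constant term }1.\tag{3.2}$$
Define the *height* of a Laurent monomial $x^c$ by $\operatorname{ht}(c)=\sum_i(n-i)c_i$. Each $x_i/x_{i+1}$ has height $1$.

### 3.1. Separating the variables

A *colouring* is a vector $\varphi\in\mathbb N^n$, and its *classes* are its level sets. Put
$$\operatorname{Asc}\varphi=\{(i,j):i<j,\ \varphi_i<\varphi_j\},\qquad D_\varphi=\prod_{(i,j)\in\operatorname{Asc}\varphi}\Big(1-\frac{x_i}{x_j}\Big),$$
$$B_a^\varphi=\prod_{\text{classes }C}B_{a|_C}(x_C).$$
The variables in a class keep their order. By (3.2), $B_a^\varphi$ is $x^a$ plus terms of the same degree and greater height. So the $B^\varphi_a$ form a basis for each fixed $\varphi$.

The next lemma says that large gaps in the index make the classes independent. Its proof isolates one term of the fixed-point (Atiyah–Bott) expansion of Demazure's formula.

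**Lemma 3.1.** *Let $H\ge0$, $\Phi\ge\max(1,\varphi_1,\dots,\varphi_n)$ and $L>\Phi(|a|+H)$ be integers. Then every monomial of*
$$E=D_\varphi\,x^{-L\varphi}B_{a+L\varphi}-B_a^\varphi$$
*has height greater than $H$.*

*Proof.* Sort $\varphi$ into a weakly decreasing vector $\varphi^+$ by $\ell=|\operatorname{Asc}\varphi|$ adjacent transpositions. Let $a^+$ be the image of $a$ under the same transpositions. Since $L>|a|$, each step swaps an increasing pair of entries of $a+L\varphi$. Hence
$$B_{a+L\varphi}=T_{i_1}\cdots T_{i_\ell}B_{a^++L\varphi^+}.$$

The classes of $\varphi^+$ are intervals, and sorting within them makes $a^++L\varphi^+$ weakly decreasing. An operator acting within one interval commutes with multiplication by $x^{L\varphi^+}$ and by the variables of other intervals. Therefore
$$B_{a^++L\varphi^+}=x^{L\varphi^+}B^{\varphi^+}_{a^+}.$$

Substitute (3.1) and expand. We get one term $R\cdot\sigma(x^{L\varphi^+}B_{a^+}^{\varphi^+})$ for each subword of $s_{i_1}\cdots s_{i_\ell}$. Here $\sigma$ is the product of the subword. The coefficient $R$ is a product of factors $1/(1-y)$ and $-(y/(1-y)+\theta)$, where each $y$ is a ratio of distinct variables.

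The full word contributes $x^{L\varphi}B_a^\varphi/D_\varphi$. This follows by induction, because for $\varphi_i<\varphi_{i+1}$ we have
$$D_\varphi=(1-x_i/x_{i+1})\,s_i(D_{s_i\varphi}),\qquad B_a^\varphi=s_i\big(B_{s_ia}^{s_i\varphi}\big).$$

For a proper subword we have $\sigma\varphi^+\ne\varphi$, since an adjacent transposition changes $|\operatorname{Asc}|$ by at most one. These two integer vectors have the same Euclidean norm, so
$$\langle\varphi,\sigma\varphi^+\rangle\le\langle\varphi,\varphi\rangle-1.$$

Give $x_i$ the weight $\varphi_i$. For a nonzero rational function, let $\deg_\varphi$ be the top weight of its numerator minus that of its denominator. This degree is additive on products, and the degree of a sum is at most the largest degree of a summand.

Since $\deg_\varphi(1-y)=\max(0,\deg_\varphi y)$, we have $\deg_\varphi R\le0$ and $\deg_\varphi D_\varphi=0$. Only proper subwords contribute to $E$. Thus every monomial of $E$ has weight at most $-L+\Phi|a|<-\Phi H$.

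By (3.2), every monomial of $E$ also has the form $x^a\prod_i(x_i/x_{i+1})^{g_i}$ with $g_i\ge0$. Its weight is at least $-\Phi\sum g_i$. Hence $\sum g_i>H$, and its height exceeds $H$. $\square$

**Proposition 3.2.** *Let $\varphi,\psi$ be colourings such that $\operatorname{Asc}(\varphi+\psi)$ is the disjoint union of $\operatorname{Asc}\varphi$ and $\operatorname{Asc}\psi$. Let $|c|=|a|+|b|=S$, let $\Phi\ge1$ bound the entries of $\varphi+\psi$, and let $L>\Phi(n+1)S$. Then*
$$[B_{c+L(\varphi+\psi)}]\,B_{a+L\varphi}B_{b+L\psi}=[B_c^{\varphi+\psi}]\,B_a^\varphi B_b^\psi.$$

*Proof.* Put $\chi=\varphi+\psi$ and $H=nS$. Write $B_a^\varphi B_b^\psi=\sum_{|c'|=S}q_{c'}B_{c'}^\chi$, and set
$$W=B_{a+L\varphi}B_{b+L\psi}-\sum_{c'}q_{c'}B_{c'+L\chi}.$$

Both terms of $E$ in Lemma 3.1 contain only monomials of nonnegative height. So the congruences given by that lemma, modulo heights greater than $H$, can be multiplied. Since $D_\varphi D_\psi=D_\chi$, every monomial of $D_\chi x^{-L\chi}W$ has height greater than $H$.

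Now $D_\chi$ is $1$ plus terms of positive height. Hence every monomial of $W$ has height greater than $H+\operatorname{ht}(L\chi)$. By (3.2), the same bound holds for the index of every $B_\gamma$ in the expansion of $W$. As $\operatorname{ht}(c)\le H$, we get $[B_{c+L\chi}]W=0$. $\square$

### 3.2. Encoding a graph

Let $\delta=(0,1,\dots,d-1)$ and $0\le j\le d$. We will use
$$B_{\theta\delta+(0^{d-j},1^j)}=x^{\theta\delta}\,e_j(x_1,\dots,x_d).\tag{3.3}$$
For $\theta=0$, this is the standard fact that a key polynomial with weakly increasing index is a Schur polynomial.

For $\theta=1$, the index is strictly increasing, so the atom lies in the image of every $T_i=x_{i+1}\partial_i$. Its quotient by $x^\delta$ is therefore symmetric. By (3.2), each exponent vector in this quotient has first entry at least $0$ and last entry at most $1$. By symmetry, all entries are $0$ or $1$. The degree and leading coefficient then force the quotient to be $e_j$.

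Given $(G,k)$, take one block of variables for each edge $r$, with the blocks in the order $r=1,\dots,m$. A block contains a *port* $y$ at vertex $i_r$, a port $\bar y$ at vertex $j_r$, and *internal* variables $t$ and $z_i$. Their order is given in the table below. Let $Y_v$ be the ordered set of ports at $v$.

Define two colourings.

* On block $r$, let $\psi$ equal $2(m-r)+1$ on $\{\bar y,t\}$ and $2(m-r)$ on the other variables.
* Let $\varphi$ equal $2mv$ on $Y_v$ and $2m(V+r)$ on the internal variables of block $r$.

Specify $a,b,c$ by their restrictions to classes. On $Y_v$, let
$$a=\theta\delta+(0^{k_v},1^{d_v-k_v}),\qquad c=\theta\delta+1^{d_v}.$$
The remaining restrictions are the indices in the table.

| | Keys | Atoms |
|---|---|---|
| Order in a block | $\bar y,t,z_1,z_2,z_3,y$ | $\bar y,z_1,t,y,z_2$ |
| Factor of $B_a^\varphi$ | $\kappa_{0110}(t,z_1,z_2,z_3)=t(z_1+z_2)+z_1z_2$ | $A_{021}(z_1,t,z_2)=tz_2(z_1+t)$ |
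| First factor of $B_b^\psi$ | $\kappa_{01}(\bar y,t)=\bar y+t$ | $A_{02}(\bar y,t)=t(\bar y+t)$ |
| Second factor of $B_b^\psi$ | $\kappa_{1001}(z_1,z_2,z_3,y)=z_1(z_2+z_3+y)$ | $A_{102}(z_1,y,z_2)=z_1z_2(y+z_2)$ |
| Factors of $B_c^{\varphi+\psi}$ | $t$ and $\kappa_{210}(z)$ | $t^3$ and $A_{22}(z)$ |

Since $0\le\psi<2m$, the colouring $\varphi+\psi$ compares variables first by $\varphi$ and then by $\psi$. For keys, $\operatorname{Asc}\psi$ is empty. For atoms, it consists of the pairs $(z_1,t)$ within blocks, and each such pair lies in one $\varphi$-class. In both cases the hypothesis on ascents in Proposition 3.2 holds.

The classes of $\varphi+\psi$ are the sets of $z$-variables in each block, together with singletons. Also $|c|=|a|+|b|$, because $|k|=m$.

**Keys.** In the product of the three factors of a block, the part of $z$-degree $3$ is
$$(\bar y+t)\big(y\,z_1^2z_2+t\,z_1(z_1+z_2)(z_2+z_3)\big).$$
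We have $z_1^2z_2=\kappa_{210}$ and
$$z_1(z_1+z_2)(z_2+z_3)=\kappa_{201}+\kappa_{120}+\kappa_{111}-\kappa_{210}.$$
So the coefficient of $t\,\kappa_{210}(z)$ is $[t]\,(\bar y+t)(y-t)=y-\bar y$.

**Atoms.** The part of $z$-degree $4$ is
$$t^2(\bar y+t)\big(y\,z_1^2z_2^2+t\,z_1z_2^3\big).$$
We have $z_1^2z_2^2=A_{22}$ and $z_1z_2^3=A_{13}-A_{22}$. So the coefficient of $t^3A_{22}(z)$ is again $y-\bar y$.

By (3.3), after cancelling the monomials $Y_v^{\theta\delta}$, the number $[B_c^{\varphi+\psi}]B_a^\varphi B_b^\psi$ is the coefficient of the product of all ports in
$$\prod_r(y_r-\bar y_r)\prod_v e_{d_v-k_v}(Y_v).$$
A term of the first product contributes exactly when it uses $k_v$ ports at each vertex $v$, and it then contributes its sign. This coefficient is therefore $[u^k]P_G$.

Proposition 3.2 converts it into a single structure constant. All indices have polynomial size in unary. This proves Theorem 1 for keys and atoms.

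### 3.3. Lascoux polynomials and quasisymmetric Schur functions

The Lascoux polynomial $\mathfrak L_a$ equals $\kappa_a$ plus terms of higher degree [PR, §6.3]. Comparing lowest-degree parts gives
$$[\mathfrak L_c]\,\mathfrak L_a\mathfrak L_b=[\kappa_c]\,\kappa_a\kappa_b\qquad\text{when }|c|=|a|+|b|.$$

The quasisymmetric Schur polynomial $\mathcal S_\alpha(x_1,\dots,x_n)$ is the sum of the $A_a$ over those $a\in\mathbb N^n$ that give $\alpha$ when their zeros are deleted [HLMW]. If $\alpha$ has $n$ positive parts, the sum is just $A_\alpha$. Since $A_{a+1^n}=x_1\cdots x_nA_a$, we obtain
$$[\mathcal S_{c+(2,\dots,2)}]\,\mathcal S_{a+1^n}\mathcal S_{b+1^n}=[A_c]\,A_aA_b.$$
This proves Theorem 1 for these two bases.

## 4. Dual immaculate functions

The function $\mathfrak S^*_\alpha$ enumerates fillings of shape $\alpha$ with weakly increasing rows and a strictly increasing first column. Thus, in an ordered set of variables $X$,
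$$\mathfrak S_\alpha^*(X)=\sum_{y_1<\dots<y_{\ell(\alpha)}\text{ in }X}\ \prod_i y_i\,h_{\alpha_i-1}(X_{\ge y_i}).\tag{4.1}$$
We say that part $i$ *starts* at $y_i$.

Put $\Delta_X=\prod_{y<y'}(1-y'/y)$. The Jacobi–Trudi formula for immaculate functions [BBSSZ, Theorem 3.27], in dual form, states that
$$[\mathfrak S^*_\gamma]f=[X^\gamma]\,\Delta_X f(X)\qquad\text{if }|X|=\ell(\gamma),\tag{4.2}$$
for every quasisymmetric function $f$.

**Lemma 4.1.** *Let $\eta\in\mathbb N^X$ have a unique largest entry $K\ge1$, at the variable $z$. Let $X'$ and $\eta'$ be obtained by deleting $z$. For any $y\in X$ and any polynomial $F$,*
$$[X^\eta]\,\Delta_X\,y\,h_{K-1}(X_{\ge y})\,F=\epsilon\,[X'^{\,\eta'}]\,\Delta_{X'}\,F|_{z=0},$$
*where $\epsilon=1$ if $y=z$, $\epsilon=-1$ if $y$ immediately precedes $z$, and $\epsilon=0$ otherwise.*

*Proof.* Write $X=(x_1,\dots,x_N)$ and $z=x_j$. We have
$$y\,h_{K-1}(X_{\ge y})=h_K(X_{\ge y})-h_K(X_{>y}).$$
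So it suffices to show that $[X^\eta]\Delta_Xh_K(x_i,\dots,x_N)F$ vanishes for $i\ne j$ and equals $[X'^{\,\eta'}]\Delta_{X'}F|_{z=0}$ for $i=j$.

Let $\operatorname{Van}(X)=\prod_{b<l}(x_b-x_l)=\Delta_X\prod_lx_l^{N-l}$. The partial fraction formula for $h_K$ gives
$$\operatorname{Van}(X)\,h_K(x_i,\dots,x_N)=\sum_{l\ge i}(-1)^{l-1}x_l^{K+N-i}\operatorname{Van}(X\setminus x_l)\prod_{b<i}(x_l-x_b).$$

The required exponent of $x_l$ is $\eta_l+N-l$. Thus term $l$ can contribute only if $\eta_l\ge K+l-i$, which forces $l=i=j$. In that case we must set $z=0$ in all remaining factors. They become
$$x_1\cdots x_{j-1}\operatorname{Van}(X')F|_{z=0}=\Delta_{X'}F|_{z=0}\prod_{l\ne j}x_l^{N-l}.\qquad\square$$

Given $(G,k)$, take one variable for each half-edge, and let $Y_v$ be the set of those at $v$, in any fixed order. Take one further variable $t_v$ for each vertex. These $n=2m+V$ variables are called *ordinary*, and $O$ denotes their ordered set.

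Add *markers* $z_1,\dots,z_{n+V}$, and order all $N=2n+V$ variables as
$$X=(z_1,\dots,z_n,\ Y_1,t_1,z_{n+1},\ \dots,\ Y_V,t_V,z_{n+V}).$$

Define $\tau\in\mathbb N^O$ to be $n+2r-1$ on both half-edges of edge $r$, and $n+2m+v$ on $t_v$. On the $b$-th ordinary variable, put $\eta=\tau-(n-b)$. This value lies between $2$ and $2n$. On the marker $z_i$, put $\eta=K_i:=3n+V+1-i$. Then $K_1>\dots>K_{n+V}>2n$.

Set
$$\alpha=(K_1,\dots,K_n,\ 1^{k_1+1},K_{n+1},\ \dots,\ 1^{k_V+1},K_{n+V}),$$
$$\beta=\big((n+1)^n,1^{N-n}\big),\qquad\gamma=\eta+1^N,$$
where exponents denote repeated parts. Since $\ell(\beta)=N$, formula (4.1) has only one term for $\beta$. By (4.2), the structure constant is
$$c=[\mathfrak S^*_\gamma]\,\mathfrak S^*_\alpha\mathfrak S^*_\beta=[X^\eta]\,\Delta_X\,\mathfrak S_\alpha^*(X)\prod_{i=1}^nh_n(X_{\ge z_i}).$$

Expand $\mathfrak S^*_\alpha$ by (4.1). In each term, apply Lemma 4.1 successively to $z_1,z_2,\dots$, using the factor of the part $K_i$ at step $i$. That step kills the term if another remaining part starts at $z_i$. Otherwise it simply deletes $z_i$ from the other factors.

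For $i\le n$, the marker $z_i$ is the first remaining variable, so $K_i$ must start there. For $i=n+v$, the part $K_i$ starts either at $z_{n+v}$, with sign $+$, or at $t_v$, with sign $-$. In the first case, the preceding $k_v+1$ parts equal to $1$ start in $Y_v\cup\{t_v\}$. In the second case they start in $Y_v$.

These choices are independent for different $v$. Vertex $v$ therefore contributes
$$e_{k_v+1}(Y_v,t_v)-e_{k_v+1}(Y_v)=t_v\,e_{k_v}(Y_v).$$
Consequently,
$$c=[O^\tau]\ W\prod_vt_v\,e_{k_v}(Y_v),\qquad W=\operatorname{Van}(O)\,h_n(O)^n.$$

A term of the product over $v$ selects $k_v$ half-edges at each vertex. Suppose it selects both or neither of the half-edges of some edge. Then the exponent vector required from $W$ has two equal entries. Its coefficient is zero because $W$ is alternating.

Otherwise the required exponent vector is a permutation of $(2n-1,\dots,n)$. The coefficient of this decreasing vector in $W$ is the Kostka number $K_{\lambda\lambda}=1$, where $\lambda$ is the $n\times n$ square. So the term contributes the sign of that permutation.

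Switching the selected end of an edge transposes two entries and reverses the sign. Hence $c=\varepsilon(G)[u^k]P_G$, where $\varepsilon(G)$ is the sign obtained by selecting every smaller endpoint. This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

### 5.1. Inverse Kostka numbers

By duality, $[s_\lambda]m_\mu=[h_\mu]s_\lambda$. In Frobenius notation, Giambelli's formula and the hook formula are
$$s_{(a_1,\dots,a_d\mid b_1,\dots,b_d)}=\det\big(s_{(a_i\mid b_j)}\big),\qquad s_{(a\mid b)}=\sum_{l=0}^b(-1)^lh_{a+1+l}\,e_{b-l};$$
see [Mac, I.3, Example 9]. As a polynomial in $h_1,h_2,\dots$, the hook function has no constant term, and its linear part is $(-1)^bh_{a+b+1}$. So if $\lambda$ has $d$ diagonal boxes and $\ell(\mu)=d$, then
$$[s_\lambda]m_\mu=(-1)^{\sum b_j}\,[h_\mu]\det(h_{a_i+b_j+1}).$$

Given $(G,k)$, let $L=5V$ and $C=(m+1)L$. For edge $r$ with endpoints $i<j$, take
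$$\text{arms } rL+i+j,\ \ rL,\qquad\text{legs } C-1-rL-j,\ \ C-1-rL-i.$$
The $2m$ arms are distinct and nonnegative, and so are the legs. After sorting, they define a partition $\lambda$. Let $\mu$ have $k_v$ copies of each of $C+v$ and $C-v$. Then $\ell(\mu)=2m$ and $|\mu|=|\lambda|=2mC$.

An arm and a leg from different edges give an index $a+b+1$ at distance at least $3V$ from $C$. Such an index is not a part of $\mu$, so that entry may be replaced by zero. Up to a reordering of rows and columns that depends only on $G$, the matrix is then block diagonal. The block of edge $ij$ has determinant
$$\det\begin{pmatrix}h_{C+i}&h_{C+j}\\h_{C-j}&h_{C-i}\end{pmatrix}=u_i-u_j,\qquad u_v:=h_{C+v}h_{C-v}.$$
Since $h_\mu=u^k$, we get $[s_\lambda]m_\mu=\varepsilon(G)[u^k]P_G$.

### 5.2. Characters

As in [IPP], we use congruences to isolate two terms of the Frobenius formula. The new ingredient is a packing problem with no overcounting. It uses the usual base-$B$ encoding and a sum-of-squares device in the style of Behrend.

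Start with $Q$ and $k$ from Lemma 2.1, in variables $u_1,\dots,u_V$. View the factors of $Q$ as edges. Let $B=1+3|k|+4m(V+m)^2$. For each incidence $(v,r)$, meaning $v\in\{i_r,j_r\}$, put
$$c(v,r)=B+vB^2+v^2B^3+rB^4+r^2B^5.$$

Create the following items and bins.

* Each incidence $(v,r)$ has a *light* item of size $c(v,r)$ and a *heavy* item of size $c(v,r)+\omega_r$.
* Vertex $v$ has a bin of capacity $k_v+\sum_{r\ni v}c(v,r)$.
* Edge $r$ has a bin of capacity $\omega_r+c(i_r,r)+c(j_r,r)$.

Total size equals total capacity, since $|k|=\sum\omega_r$. A *packing* assigns the labelled items to bins so that each bin is filled exactly. There are no carries in base $B$, so digits can be compared separately.

In the bin of vertex $v$, digits $1,2,3$ give $\sum(v'-v)^2=0$, where the sum runs over its items and $(v',r')$ is the incidence of an item. So this bin holds only items at $v$.

In the bin of edge $r$, digits $1,4,5$ likewise force exactly two items, both from edge $r$. Digit $2$ forces one from each incidence, and digit $0$ forces exactly one of them to be heavy. The other two items of edge $r$ must go to their vertex bins.

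Thus each edge sends a heavy item to exactly one endpoint. Digit $0$ at vertex $v$ says that the weights it receives sum to $k_v$. Conversely, every such choice of endpoints gives exactly one packing. So packings correspond bijectively to the terms of $Q$ that contribute to $u^k$.

Call the heavy item of $(j_1,1)$ *special*. A term is negative if the special item is in the bin of vertex $j_1$, and positive if it is in the bin of edge $1$. Number these two bins $1$ and $2$, respectively.

Let $M$ be one more than the largest capacity. Add two items, of sizes $2M$ and $M$, and enlarge bins $1$ and $2$ by these respective amounts. The new items are forced into those bins, so the packings are otherwise unchanged. We may now list the capacities as $C_1>C_2>C_3\ge\dots\ge C_n$.

Put $L=n+1$ and
$$\lambda=(LC_1,\ LC_2+1,\ LC_3,\dots,LC_n).$$
Let the parts of $\mu$ be $L$ times the item sizes, with $1$ added for the special item. The Frobenius formula states that
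$$\chi^\lambda(\mu)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,[x^{\lambda+\sigma-\mathrm{id}}]\,p_\mu(x_1,\dots,x_n).\tag{5.1}$$

A term of $p_\mu$ assigns items to bins. If the special item goes to bin $j$, the exponent vector is congruent modulo $L$ to the unit vector $\mathbf 1_j$. So a contribution requires $\sigma-\mathrm{id}\equiv\mathbf 1_j-\mathbf 1_2\pmod L$.

The entries of the two sides differ by at most $n<L$, so equality holds. Hence either $j=2$ and $\sigma=\mathrm{id}$, or $j=1$ and $\sigma=(1\,2)$. These two terms count the positive and the negative packings, respectively. Therefore $\chi^\lambda(\mu)=f(w)$. All the numbers used are polynomially bounded.

### 5.3. Plethysm

In each of the five bases, the element indexed by $(1)$ is $p_1$. Also $f_\mu[p_1]=f_\mu$ and $p_1[g_\nu]=g_\nu$. So if $f$ or $g$ is $p$ or $m$, the plethysm coefficients include the characters or the inverse Kostka numbers.

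If $f,g\in\{s,e,h\}$, then $f_\mu[g_\nu]$ is the character of a polynomial representation. Its Schur coefficients are nonnegative, so they cannot represent the constant function $-1$. This proves Theorem 2. $\square$

## 6. Binary input: proof of Theorem 3

Fix $\zeta,\xi\in\{0,1\}$ and define
$$U_if=\partial_i\big(x_i^\zeta(1-\xi x_{i+1})f\big).$$
If $a_i+\zeta\le a_{i+1}$, let $a^{(i)}$ be $a$ with the pair $(a_i,a_{i+1})$ replaced by $(a_{i+1}+1-\zeta,\ a_i)$. Consider the recursion
$$C_a=x^a\ \text{ for weakly decreasing }a,\qquad C_a=U_iC_{a^{(i)}}.$$
For $(\zeta,\xi)=(1,0),(1,1),(0,0),(0,1)$, it defines the key, Lascoux, Schubert and Grothendieck polynomials, respectively.

If $\zeta=1$, the move $a\mapsto a^{(i)}$ swaps an adjacent increasing pair of $a$. If $\zeta=0$, it swaps such a pair among the first $n$ values of the permutation with code $a$. So any sequence of moves, and any sequence of inverse moves, has length at most $\binom n2$.

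We use three standard facts.

* **(a)** If $b_i\le b_{i+1}$, then $C_b$ is symmetric in $x_i,x_{i+1}$.
* **(b)** $C_{b+1^n}=x_1\cdots x_nC_b$. If $b_n=0$, then $C_b$ does not involve $x_n$.
* **(c)** $C_b|_{x_1=0}$ equals $C_{(b_2,\dots,b_n)}(x_2,\dots,x_n)$ if $b_1=0$, and is zero otherwise.

The first two come from the operator definition. The third is visible in the Kohnert and pipe dream formulas [PR, §§6.3–6.4].

The value $U_i(1)$ is the constant $0$ or $1$. By (a), the operator $U_i-U_i(1)$ kills $C_b$ whenever $b_i\le b_{i+1}$. Every other $b$ equals $a^{(i)}$ for a unique $a$. Hence
$$[C_{a^{(i)}}]f=[C_a]\,\big(U_i-U_i(1)\big)f.\tag{6.1}$$
This reduces coefficient extraction to weakly increasing indices. The next lemma handles those. For keys it is a case of the duality of Fu and Lascoux [FL].

**Lemma 6.1.** *Let*
$$\Omega=\prod_{i<j}\frac{1-x_i/x_j}{1-\xi x_i},$$
*with the denominators expanded as power series. If $a$ is weakly increasing, then $[C_a]f=[x^a]\,\Omega f$ for every polynomial $f$.*

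*Proof.* Write $\operatorname{CT}$ for the constant term. For each $i$ we have
$$\Omega=S\cdot(x_{i+1}-x_i)\,x_i(1-\xi x_{i+1}),$$
where $S$ is invariant under $s_i$. For Laurent polynomials $h$ and $f$, put $H=x_i(1-\xi x_{i+1})h$ and $F=x_i^\zeta(1-\xi x_{i+1})f$. Since $\operatorname{CT}$ is invariant under $s_i$,
$$\operatorname{CT}(\Omega\,h\,U_if)=\operatorname{CT}\big(SH(s_iF-F)\big)=\operatorname{CT}\big(SF(s_iH-H)\big)=\operatorname{CT}(\Omega\,f\,U_i^*h),$$
where
$$U_i^*h=x_i^{\zeta-1}\big(\partial_i(x_ih)-\xi x_ix_{i+1}\partial_ih\big).$$

All exponents in $\partial_i(x_i^px_{i+1}^q)$ are at most $\max(p,q)-1$. So $U_i^*$ preserves the span $\mathcal N$ of the monomials whose $n$ exponents are all negative.

We prove $[x^a]\Omega C_b=\delta_{ab}$ by induction on $n$; the case $n=1$ is clear. By (b), we may assume that $a_1=0$ or that $b$ has a zero entry.

Suppose $a_1=0$. Since $\Omega$ has no negative powers of $x_1$, we may set $x_1=0$. The claim follows from (c) and induction.

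Otherwise $x^{-a}\in\mathcal N$ and $a\ne b$. Moving the last zero of $b$ to position $n$ gives $C_b=U_i\cdots U_{n-1}g$, where $g$ does not involve $x_n$. Transferring these operators to $x^{-a}$ gives $[x^a]\Omega C_b=\operatorname{CT}(\Omega gh)$ for some $h\in\mathcal N$. This is zero, because $\Omega$ has no positive powers of $x_n$. $\square$

By the recursion, (6.1) and Lemma 6.1, each structure constant is one monomial coefficient $[x^a]$ of an explicit expression. That expression is built from two monomials using $O(n^2)$ operators, one product, and a final multiplication by $\Omega$.

A nondeterministic machine can follow one signed monomial through this expression, storing exponents in binary. A divided difference of a monomial is, up to a common sign, a sum of monomials indexed by an integer interval. So one summand can be guessed with polynomially many bits. In each geometric series of $\Omega$, only exponents up to $|a|$ can contribute.

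The coefficient is the number of positive paths ending at $x^a$ minus the number of negative ones. This proves the theorem for these four bases.

For atoms, recall that $\kappa_b=\sum_{a\le b}A_a$, where the sum is over rearrangements of $b$ below $b$ in Bruhat order [LS]. Hence $[A_a]f=\sum_{b\ge a}[\kappa_b]f$. The machine guesses $b$, checks the Bruhat inequality, and proceeds as before, using the $T_i$ to generate the two atom factors.

For quasisymmetric Schur functions, work in $\ell(\gamma)$ variables. Then $[\mathcal S_\gamma]f=[A_\gamma]f$, and the machine first guesses one atom from each factor.

For dual immaculate functions, it follows one monomial through (4.1) and (4.2). $\square$

## 7. Proofs of the corollaries

*Proof of Corollary 4.* Apart from Grothendieck polynomials, all the remaining families are nonnegative, so they are not complete.

A nonzero Grothendieck structure constant has sign $(-1)^{|\gamma|-|\alpha|-|\beta|}$ [Br]. If this family were complete, we could compute the sign of $2f-1$ in polynomial time for every $f\in\mathsf{GapP}$. That decides whether $f>0$, and gives $\mathsf P=\mathsf{PP}$. $\square$

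*Proof of Corollary 5.* (1) The three classes consist of the languages $\{f=0\}$, $\{f>0\}$ and $\{f\text{ odd}\}$, respectively, with $f\in\mathsf{GapP}$ [FFK].

(2) We follow [IPP, §3.1]. By (1), the three hypotheses place $\mathsf{coC_=P}$ in $\mathsf{NP}$, $\mathsf{NP}/\mathrm{poly}$ and $\Sigma_2^p$, respectively. It is known that $\mathsf{PH}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$ and $\mathsf{PH}\subseteq\mathsf{C_=P}/\mathrm{poly}$ [Ta, TO]. The first inclusion settles the first and third cases. In the second case, the other inclusion gives $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, and hence $\mathsf{PH}=\Sigma_3^p$ [Yap].

(3) This is a standard search argument. For $g\in\#\mathsf P$, the function $(w,t)\mapsto g(w)-t$, with $t$ in binary, is in GapP. Start at $t=0$ and put $d=g(w)-t$. Given an estimate $E$ with $d/2\le E\le2d$, increase $t$ by $\lceil E/2\rceil$. The new value of $d$ lies between $0$ and $3d/4$. After polynomially many steps the estimate is zero, and then $t=g(w)$. $\square$

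## References

* **[Al]** P. Alexandersson, *Polynomiality of stretched Schubert structure constants and key coefficients*, arXiv:2607.18746.
* **[AT]** N. Alon, M. Tarsi, *Colorings and orientations of graphs*, Combinatorica 12 (1992).
* **[BBSSZ]** C. Berg, N. Bergeron, F. Saliola, L. Serrano, M. Zabrocki, *A lift of the Schur and Hall–Littlewood bases to non-commutative symmetric functions*, Canad. J. Math. 66 (2014).
* **[Br]** M. Brion, *Positivity in the Grothendieck group of complex flag varieties*, J. Algebra 258 (2002).
* **[CHPPW]** M. Christandl, A. W. Harrow, G. Panova, P. M. Posta, M. Walter, *Plethysm is in #BQP*, arXiv:2602.08441.
* **[Dv]** Z. Dvořák, *An efficient implementation and a strengthening of Alon–Tarsi list coloring method*, arXiv:2301.06571.
* **[FFK]** S. Fenner, L. Fortnow, S. Kurtz, *Gap-definable counting classes*, J. Comput. System Sci. 48 (1994).
* **[FI]** N. Fischer, C. Ikenmeyer, *The computational complexity of plethysm coefficients*, Comput. Complexity 29 (2020).
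* **[FL]** A. M. Fu, A. Lascoux, *Non-symmetric Cauchy kernels for the classical groups*, J. Combin. Theory Ser. A 116 (2009).
* **[HLMW]** J. Haglund, K. Luoto, S. Mason, S. van Willigenburg, *Quasisymmetric Schur functions*, J. Combin. Theory Ser. A 118 (2011).
* **[HY]** R. Hodges, H. Yin, *A Schubert sandwich: #P-hardness and conditional completeness*, arXiv:2612.11453.
* **[IPP]** C. Ikenmeyer, I. Pak, G. Panova, *Positivity of the symmetric group characters is as hard as the polynomial time hierarchy*, IMRN (2024); arXiv:2207.05423.
* **[LS]** A. Lascoux, M.-P. Schützenberger, *Keys and standard bases*, in Invariant Theory and Tableaux, Springer, 1990.
* **[Mac]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
* **[Mas]** S. Mason, *An explicit construction of type A Demazure atoms*, J. Algebraic Combin. 29 (2009).
* **[PR]** I. Pak, C. Robichaux, *Signed combinatorial interpretations in algebraic combinatorics*, Algebraic Combinatorics 8 (2025), 495–519; arXiv:2406.13902.
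* **[PR2]** I. Pak, C. Robichaux, *Vanishing of Schubert coefficients in probabilistic polynomial time*, arXiv:2509.16467.
* **[PS]** I. Pak, Z. Slonim, *Stretched Schubert coefficients are eventually quasi-polynomial*, arXiv:2604.27107.
* **[Ta]** J. Tarui, *Probabilistic polynomials, AC⁰ functions and the polynomial-time hierarchy*, Theoret. Comput. Sci. 113 (1993).
* **[TO]** S. Toda, M. Ogiwara, *Counting classes are at least as hard as the polynomial-time hierarchy*, SIAM J. Comput. 21 (1992).
* **[Yap]** C. K. Yap, *Some consequences of non-uniform conditions on uniform classes*, Theoret. Comput. Sci. 26 (1983).
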